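\documentclass{article}
\usepackage{amsmath,amssymb}

\def\qed{\hfill$\square$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf Analyticity of the transition probabilities and of the density for spatially homogeneous SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Kolmogorov equation of the stochastic heat equation on the circle, with multiplicative space-time white noise and analytic elliptic coefficients, turns bounded measurable data into real-analytic functions. The law of the whole profile $u(t,\cdot)$ depends holomorphically on the initial condition, in total variation norm, on an explicit complex tube. Dissipative polynomial drifts are allowed. The proof rests on a dimension-free inequality for Gaussian integrals with adapted complex variances. For a general white-noise driven equation, the same inequality shows that the joint densities are holomorphic on the whole strip where the coefficients are holomorphic and $\re\sigma^2$ stays positive. For spatially correlated noise and bounded analytic elliptic coefficients, we prove that the density of $u(t,x)$ is analytic under the condition ensuring existence of the solution. This covers the heat equation in every dimension and the wave equation in dimensions $1,2,3$.
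\end{abstract}

\section{Introduction}

This paper deals with analytic regularity of the law of the real-valued solution to
\begin{equation}
Lu(t,x)=\sigma(u(t,x))\dot W(t,x)+b(u(t,x)),
\label{spde}
\end{equation}
where $\dot W$ is a Gaussian noise, white in time and spatially homogeneous. Denoting by $\Gamma$ the fundamental solution of $L$, we understand (\ref{spde}) as
\begin{align}
u(t,x)=w(t,x)&+\int_0^t\!\int\Gamma(t-s,x-y)\sigma(u(s,y))W(ds,dy)\nonumber\\
&+\int_0^t\!\int b(u(t-s,x-y))\Gamma(s,dy)ds,
\label{mild}
\end{align}
where $w$ is the contribution of the initial conditions.

Nualart and Quer-Sardanyons \cite{NQ} proved that $u(t,x)$ has a $\mathcal C^\infty$ density when $\Gamma$ is a non-negative measure, the coefficients are smooth, $|\sigma|$ is bounded below and the variance of the linear equation has a polynomial lower bound. Their theorem extends results on particular equations, such as \cite{CN,MS}. Joint laws and degenerate coefficients are treated in \cite{BP,MN,HHNS,CHN}. All these works use the Malliavin calculus and reach $\mathcal C^\infty$ regularity.

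For parabolic equations one may consider the law $P_t(u_0,\cdot)$ of the entire profile $u(t,\cdot)$ started at $u_0$. This is the fundamental solution of a Kolmogorov equation in infinitely many variables, with a variable second order part. For bounded measurable $F$, Peszat and Zabczyk \cite{PZ} proved that $P_tF$ is Lipschitz, and Cerrai and Da Prato \cite{CDP} obtained $\mathcal C^1$ regularity for reaction-diffusion equations. Derivatives of higher order, for differentiable $F$, are studied in \cite{AHJK,BD}. In finite dimensions it is classical that uniformly parabolic equations with analytic coefficients have solutions which are analytic in space \cite{Ei}, but the constants in that theory depend on the dimension.

Our main result, Theorem \ref{main}, carries this classical theorem to infinite dimensions. Consider the heat equation on the circle with space-time white noise. Suppose that $\sigma$ and $b$ are bounded and holomorphic on $\{|\im z|<r\}$, and that $\re\sigma^2\ge c>0$ there. Then, for every bounded Borel function $F$ on $C(\T)$, the function $P_tF$ extends holomorphically to all $u_0$ with $\|\im u_0\|_\infty<r$. On each smaller tube,
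\begin{equation}
|P_tF(u_0)|\le\exp\Big(\frac{C\|\im u_0\|_\infty^2}{t\wedge1}\Big)\|F\|_\infty .
\label{intro}
\end{equation}
Up to the value of $C$, this is the bound satisfied by the Gaussian kernel. A drift of Allen--Cahn type is also allowed, and then $C$ is locally bounded in $u_0$.

We also prove two results on densities. For white noise and a general operator $L$, whose fundamental solution may change sign, all joint densities are holomorphic on the same strip as the coefficients (Theorem \ref{strip}). In the correlated setting of \cite{NQ}, the density of $u(t,x)$ is holomorphic on a strip which depends only on $\sigma$ and $b$ (Theorem \ref{corr}). The latter result needs neither the polynomial lower bound nor continuity of the sample paths. We always assume that $\sigma$ is bounded, and we do not know whether (\ref{intro}) holds for correlated noise.

One cannot obtain (\ref{intro}) by solving the equation with complex data, since nothing keeps the solution away from the singularities of $\sigma$. One can discretise the equation and complexify the Gaussian transition kernels. However, taking absolute values then costs a constant factor per space-time cell. Proposition \ref{tensor} captures the cancellations. It bounds an iterated Gaussian integral over a convex tube by a negative power of the Gaussian measure of the base of the tube. For Equation (\ref{mild}) this measure is a small ball probability of the linear equation, which stays bounded below when the mesh tends to zero.

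Several ingredients have a history. Complex shifts of Wiener measure are used by Malliavin and Taniguchi \cite{MT}. Proving a one-variable inequality and iterating it is the usual strategy in hypercontractivity, and Lemma \ref{one} has features of both its reverse \cite{Bor} and its complex \cite{Ep} versions. The damping used in Section \ref{sectrans} is inspired by coupling by change of measure \cite{Wa}.

Section \ref{prel} contains the hypotheses and examples. The Gaussian inequality is proved in Section \ref{secgauss} and applied to an approximation of (\ref{mild}) in Section \ref{secapp}. Section \ref{secdens} treats densities, and Section \ref{sectrans} transition probabilities. The letter $C$ stands for a positive constant that may vary from line to line.

\section{Preliminaries}
\label{prel}

We consider two settings. The first is that of \cite{Da,NQ}. The space is $\R^d$, $w=0$, and the spatial covariance of $W$ is a non-negative function $f$, continuous outside the origin, which is the Fourier transform of a non-negative tempered measure $\mu$. Let $\mathcal H_T$ be the Hilbert space of the noise on $[0,T]$, with squared norm $\int_0^T\int|\mathcal F\varphi(t)|^2d\mu\,dt$.

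\medskip
\noindent{\bf Hypothesis A.} Each $\Gamma(t)$ is a non-negative measure and, for all $T>0$,
\[
\sup_{t\le T}\Gamma(t,\R^d)<\infty,\qquad
0<g(T):=\int_0^T\!\int_{\R^d}|\mathcal F\Gamma(t)(\xi)|^2\mu(d\xi)dt<\infty .
\]

For Lipschitz coefficients, Equation (\ref{mild}) then has a unique solution (\cite{Da}, Theorem 13).

In the second setting the space is a torus $\T^d$, $W$ is a space-time white noise and $w$ is continuous. Set $D_T=[0,T]\times\T^d$. For $p=(t,x)\in D_T$ and $k\in L^2(D_T)$, write
\[
\Gamma_p(s,y)={\bf 1}_{\{s<t\}}\Gamma(t-s,x-y),\qquad
\Gamma\star k(p)=\langle\Gamma_p,k\rangle_{L^2}.
\]

\noindent{\bf Hypothesis B.} For all $T>0$, $\Gamma\in L^2(D_T)$ and the Gaussian field $Z(p)=W(\Gamma_p)$ has a continuous version. Every $\psi\in\mathcal C_0^\infty((0,\infty)\times\T^d)$ has the form $\Gamma\star k$ on $D_T$, with $k\in L^2(D_T)$.

\medskip
For a differential operator the last condition holds with $k=L\psi$.

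\begin{example}
If $0<\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$, Hypothesis A holds for the heat operator in any dimension and for the wave operator with $d\le3$ (\cite{NQ}, Section 4).
\end{example}

\begin{example}
By Kolmogorov's criterion, Hypothesis B holds for the heat and wave operators with $d=1$, and for $\partial_t+(-\Delta)^{\gamma/2}$ with $\gamma>d$. Taking $d=0$ and $\Gamma(t)=t^{H-1/2}$, $0<H<1$, we obtain stochastic Volterra equations.
\end{example}

Let $S_r=\{z\in\mathbb C:|\im z|<r\}$, where $0<r<\infty$. Our assumption on the coefficients is one of the following.

\medskip
\noindent{\bf Hypothesis C.} The functions $\sigma$ and $b$ are bounded and holomorphic on $S_r$, real on $\R$, and $\inf_{S_r}\re\sigma^2>0$.

\medskip
\noindent{\bf Hypothesis C$'$.} We have $L=\partial_t-\partial_x^2$ on $\T$ and $b=b_0+b_1$, where $(\sigma,b_0)$ satisfies Hypothesis C and $b_1$ is a real polynomial of odd degree with negative leading coefficient.

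\medskip
If $\sigma$ is bounded and holomorphic on a strip, real on $\R$, and $\inf_\R|\sigma|>0$, then the condition on $\re\sigma^2$ holds on a smaller strip. Thus $\sigma(z)=2+\sin z$ and $b(z)=z-z^3$ are admissible.

We shall use Vitali's theorem in the following form.

\begin{lemma}
\label{vitali}
Let $\mathcal U$ be an open convex subset of the complexification of a real Banach space, invariant under conjugation. If a locally uniformly bounded sequence of holomorphic functions on $\mathcal U$ converges at the real points, then it converges on $\mathcal U$ to a holomorphic function, which is determined by its values at the real points.
\end{lemma}

\noindent{\it Proof.} For $h\in\mathcal U$, apply the classical theorem on the complex line $\zeta\mapsto\re h+\zeta\im h$. The limit is locally bounded and holomorphic on every complex line, hence holomorphic. \qed

\section{Gaussian integrals with complex variances}
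\label{secgauss}

For $\re s>0$ let $\gamma_s(y)=(2\pi s)^{-1/2}e^{-y^2/(2s)}$. Completing the square gives
\begin{equation}
\int_\R|\gamma_s(x+iv)|dx=\Big(\frac{|s|}{\re s}\Big)^{1/2}e^{v^2/(2\re s)} .
\label{crude}
\end{equation}
The first factor on the right is the loss that we have to avoid. In this section $0<a\le1$ is fixed and $\xi$ denotes a standard Gaussian variable or vector.

\begin{lemma}
\label{one}
Let $m\in\R$, $\eta>0$, $\kappa\ge2\eta^2/a$ and $\Lambda\ge\eta^2+5a^{-3}$. Let $s\in\mathbb C$ satisfy
\[
\re s\ge a,\qquad|s|\le1/a,\qquad|\im s|\le a\eta .
\]
Let $I$ be an open interval and $\phi$ a holomorphic function on $\R+iI$, bounded on $\R+iJ$ for each compact $J\subset I$. Assume that
\begin{equation}
|\phi(x+iv)|\le R(x)H(v)^{-\kappa},
\label{RH}
\end{equation}
where $R:\R\to[1,\infty)$ is log-convex and $H:I\to(0,1]$ is continuous. Set $H=0$ outside $I$. Then, for $v_0\in I$,
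\[
\Big|\int_{\R+iv_0}\phi(y)\gamma_s(y-im)dy\Big|
\le e^{2m^2/a}\,E\big(R(\sqrt\Lambda\xi)\big)\,\big(E(H(\eta\xi))\big)^{-\kappa}.
\]
\end{lemma}

\noindent{\it Proof.} We may suppose that $E(R(\sqrt\Lambda\xi))<\infty$. By monotone convergence we may replace $H$ by $H{\bf 1}_J$, where $J\subset I$ is a compact interval with $v_0$ in its interior.

We first approximate $\phi$. Shifting the line of integration shows that the Fourier inversion integral of $\phi(z)e^{-\varepsilon z^2}$ converges uniformly on $\R+iJ$. Truncating it and letting $\varepsilon\to0$, we obtain functions which converge boundedly to $\phi$ on $\R+iJ$. Since $RH^{-\kappa}\ge1$, they satisfy (\ref{RH}) there up to a factor tending to one. So we may assume that $\phi(z)=\int\psi(\lambda)e^{i\lambda z}d\lambda$, with $\psi$ bounded and compactly supported, and that (\ref{RH}) holds for $v\in J$.

The integral to be estimated is $U(1,0)$, where
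\[
U(t,z)=\int\psi(\lambda)e^{i\lambda(z+itm)-ts\lambda^2/2}d\lambda,\qquad
\partial_tU=\frac s2U''+imU' .
\]
For $0<t<1$ define the smooth non-negative functions
\[
\Psi_1(t,v)=-\kappa\log E\big(H(v+\eta\sqrt t\,\xi)\big),\qquad
\Psi_2(t,x)=\log E\big(R(x+\sqrt{\Lambda t}\,\xi)\big).
\]
By H\"older's inequality $\Psi_2''\ge0$, and by Jensen's inequality $\Psi_2\ge\log R$. The heat equation gives
\begin{equation}
\partial_t\Psi_1=\frac{\eta^2}2\Psi_1''-\frac{\eta^2}{2\kappa}(\Psi_1')^2,\qquad
\partial_t\Psi_2=\frac\Lambda2\big(\Psi_2''+(\Psi_2')^2\big).
\label{hjb}
\end{equation}
Fix $\varepsilon>0$ and $t_1<1$. We claim that, for $0<t\le t_1$,
\[
\Theta(t,x,v):=\log|U(t,x+iv)|-\Psi_1(t,v)-\Psi_2(t,x)-(2m^2/a+\varepsilon)t\le0 .
\]
We have $|U|\le Ce^{C|v|}$ and $\Psi_1\ge\kappa\,{\rm dist}(v,J)^2/(2\eta^2t)$. For bounded $v$, $U$ tends to zero uniformly as $|x|\to\infty$, by the Riemann--Lebesgue lemma. Hence $\Theta\to-\infty$ as $|x|+|v|\to\infty$, uniformly in $t$. Moreover, by (\ref{RH}) and the upper semicontinuity of $H{\bf 1}_J$, the upper limit of $\Theta$ at any point of $\{t=0\}$ is non-positive. Therefore, if the claim fails, $\Theta$ attains a positive maximum at a point with $t>0$.

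Near that point let $G$ be a branch of $\log U$, and write $s=s_1+is_2$. The first order conditions in $x$ and $v$ give $G'=\Psi_2'-i\Psi_1'$. The matrix
\[
\Sigma=\begin{pmatrix}\eta^2+s_1&s_2/2\\ s_2/2&\eta^2\end{pmatrix}
\]
is non-negative definite, because $s_2^2\le a^2\eta^2\le s_1\eta^2$. The trace of its product with the Hessian of $\Theta$ in $(x,v)$ is thus non-positive, that is,
\[
\re(sG'')\le(\eta^2+s_1)\Psi_2''+\eta^2\Psi_1'' .
\]
It follows that
\begin{align*}
\partial_t\log|U|&=\re\Big(\frac s2\big(G''+(G')^2\big)+imG'\Big)\\
&\le\frac{\eta^2}2\Psi_1''+\frac\Lambda2\Psi_2''
+\frac{s_1}2\big((\Psi_2')^2-(\Psi_1')^2\big)+s_2\Psi_1'\Psi_2'+m\Psi_1' .
\end{align*}
The last two terms add up to at most $\frac a4(\Psi_1')^2+2a^{-3}(\Psi_2')^2+2m^2/a$. By (\ref{hjb}) and the conditions on $\kappa$ and $\Lambda$, we obtain
$\partial_t\log|U|\le\partial_t\Psi_1+\partial_t\Psi_2+2m^2/a$. So $\partial_t\Theta\le-\varepsilon$, which is impossible at the maximum. This proves the claim.

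Finally, take $x=v=0$ and let $t\uparrow1$, $\varepsilon\downarrow0$. Since $R$ is convex, $\Psi_2(t,0)\le\log E(R(\sqrt\Lambda\xi))$, and the result follows. \qed

\medskip
The point of this inequality is that it can be iterated without loss. Let $\mathcal O\subset\R^N$ be an open convex set containing the origin, and $\mathcal O_j$ its projection on the first $j$ coordinates. Let $\phi$ be bounded and holomorphic on $\R^N+i\mathcal O$. For $1\le j\le N$, let $s_j$ and $m_j$ be bounded holomorphic functions of $(z_1,\dots,z_{j-1})\in\R^{j-1}+i\mathcal O_{j-1}$, with $\re s_j\ge a$ and $|s_j|\le1/a$. Define
\begin{equation}
\mathcal I=\int_{\R^N}\phi(z)\prod_{j=1}^N\gamma_{s_j}(z_j-m_j)\,dz .
\label{I}
\end{equation}

\begin{proposition}
\label{tensor}
Let $K\subset\R^N$ be non-empty, open and convex. Let $v:K\to\mathcal O$ have the form
\[
v_j(\xi)=\eta_j\xi_j+k_j(\xi_1,\dots,\xi_{j-1}),\qquad0<\eta_j\le\eta,
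\]
with $k_j$ affine. Let $R:\R^N\to[1,\infty)$ be log-convex. Suppose that, whenever $\im z=v(\xi)$ with $\xi\in K$, we have $|\phi(z)|\le1$, $|\im s_j|\le a\eta_j$ for all $j$, and
\[
\exp\Big(\frac2a\sum_{j=1}^N(\im m_j-k_j)^2\Big)\le R\big(\re(z-m)\big).
\]
Then, for $\kappa=2\eta^2/a$ and $\Lambda\ge\eta^2+5a^{-3}$,
\[
|\mathcal I|\le E\big(R(\sqrt\Lambda\xi)\big)\,P(\xi\in K)^{-\kappa}.
\]
\end{proposition}

\noindent{\it Proof.} Set $\phi_N=\phi$ and $\phi_{j-1}=\int\phi_j\,\gamma_{s_j}(z_j-m_j)dz_j$, the integral being taken along any horizontal line on which $(z_1,\dots,z_j)\in\R^j+i\mathcal O_j$. By induction, Cauchy's theorem and (\ref{crude}), the choice of the line is irrelevant, $\phi_j$ is holomorphic on $\R^j+i\mathcal O_j$, and it is bounded when the imaginary part stays in a compact set. Choosing real lines shows that $\phi_0=\mathcal I$.

We may assume that the expectation in the statement is finite. Define
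\begin{align*}
R_j(x_1,\dots,x_j)&=E\big(R(x_1,\dots,x_j,\sqrt\Lambda\xi_{j+1},\dots,\sqrt\Lambda\xi_N)\big),\\
H_j(y_1,\dots,y_j)&=P\big((y_1,\dots,y_j,\xi_{j+1},\dots,\xi_N)\in K\big).
\end{align*}
The function $R_j$ is log-convex and finite almost everywhere, hence everywhere. The function $H_j$ is positive exactly on the projection $K_j$ of $K$. It is log-concave by Pr\'ekopa's theorem, hence continuous on $K_j$.

Write $x_j=\re(z_j-m_j)$ and $d_j=\im m_j-k_j$. We show by downward induction that
\begin{equation}
|\phi_j(z_1,\dots,z_j)|\exp\Big(\frac2a\sum_{l\le j}d_l^2\Big)
\le R_j(x_1,\dots,x_j)H_j(\xi_1,\dots,\xi_j)^{-\kappa}
\label{ind}
\end{equation}
whenever $(\xi_1,\dots,\xi_j)\in K_j$ and $\im z_l=v_l(\xi)$ for $l\le j$. For $j=N$ this is the hypothesis. Assume (\ref{ind}) and fix the first $j-1$ variables. This fixes $s_j,m_j,k_j$ and $d_1,\dots,d_j$. In the variable
\[
y=z_j-\re m_j-ik_j=x_j+i\eta_j\xi_j
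\]
the kernel is $\gamma_{s_j}(y-id_j)$, and (\ref{ind}) has the form (\ref{RH}). Lemma \ref{one}, with $\eta_j$ and $d_j$ in place of $\eta$ and $m$, gives (\ref{ind}) for $j-1$. The case $j=0$ is the conclusion. \qed

\section{Approximation of solutions}
\label{secapp}

In this section we assume Hypothesis B, together with C or C$'$, and we fix $T$.

Under C$'$ we first truncate the drift. For $\ell\ge2r$ let
\[
\tau_\ell(z)=\ell\arctan(z/\ell),\qquad b^\ell=b_0+b_1\circ\tau_\ell .
\]
On $S_r$ the function $\tau_\ell$ is bounded and $|\tau_\ell'|\le2$, so $(\sigma,b^\ell)$ satisfies Hypothesis C. The equation with drift $b$ has a unique global continuous solution $u$: since $\sigma$ is bounded, so is the stochastic convolution, and the maximum principle excludes explosion (see \cite{Ce} for much more general results). As $b^\ell\to b$ in $\mathcal C^1$ on compact sets, stopping the solutions when they leave a large ball shows that the solution $u^\ell$ with drift $b^\ell$ tends to $u$ in probability in $C(D_T)$. Under Hypothesis C we simply put $b^\ell=b$.

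Any probability measure on a separable Banach space is carried by a separable Banach space whose closed balls are compact in the original one (\cite{Bo}, Section 3.6). We apply this to the law of $Z$ on $C(D_T)$ and call the resulting norm $\|\cdot\|_*$, normalised so that $\|\cdot\|_\infty\le\|\cdot\|_*$. It is finite on the Cameron--Martin space $\Gamma\star L^2(D_T)$. As for any centred Gaussian vector in a separable Banach space,
\begin{equation}
E(\|Z\|_*)<\infty,\qquad P(\|Z\|_*<\theta)>0\quad\mbox{for all }\theta>0 .
\label{ball}
\end{equation}

Divide each side of $D_T$ into $n$ equal parts. We obtain cells $Q_1,\dots,Q_N$ of volume $|Q|$, which we number in non-decreasing order of time. Let $p_j$ be a point of the initial face of $Q_j$, and write $[q]=p_j$ for $q\in Q_j$. Set $e_j=|Q|^{-1/2}{\bf 1}_{Q_j}$, and $\underline z=\sum_jz_je_j$ for $z\in\mathbb C^N$. With $\xi_j=W(e_j)$, the field $Z$ is the sum of $\Gamma\star\underline\xi$ and an independent centred Gaussian field. Anderson's inequality thus gives, for either of our two norms,
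\begin{equation}
P(\|\Gamma\star\underline\xi\|<\theta)\ge P(\|Z\|<\theta).
\label{anderson}
\end{equation}

Fix $r_1<r$, and choose $a\in(0,1]$ such that, on $S_{r_1}$,
\begin{equation}
\re\sigma^2\ge a,\qquad|\sigma^2|\le1/a,\qquad|\im\sigma^2(z)|\le|\im z|/a .
\label{a}
\end{equation}
Let $\Phi$ be a bounded holomorphic function on $\{X\in C(D_T;\mathbb C):\|\im X\|_\infty<r\}$. For a complex continuous $w$ with $\|\im w\|_\infty<r_1$, put
\[
X^z=w+\Gamma\star\underline z,\quad s_j=\sigma^2(X^z(p_j)),\quad
m_j=|Q|^{1/2}b^\ell(X^z(p_j)),\quad\phi(z)=\Phi(X^z),
\]
and $\mathcal O=\{v:\|\im w+\Gamma\star\underline v\|_\infty<r_1\}$. Notice that $X^z(p_j)$ depends only on $z_1,\dots,z_{j-1}$. We denote the corresponding integral (\ref{I}) by $\mathcal I_n(w)$. It is a bounded holomorphic function of $w$.

\begin{lemma}
\label{conv}
For real $w$, $\mathcal I_n(w)\to E(\Phi(u^\ell))$ as $n\to\infty$.
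\end{lemma}

\noindent{\it Proof.} Define recursively $z_j=m_j+\sigma_j\xi_j$, where $\sigma_j=\sigma(X^z(p_j))$ and $\xi_j=W(e_j)$, and let $u_n=X^z$. Then $\mathcal I_n(w)=E(\Phi(u_n))$. If $\Pi_n$ is the orthogonal projection on the span of the $e_j$,
\[
u_n(p)=w(p)+\int_{D_T}\Pi_n\Gamma_p(q)\big(\sigma(u_n([q]))W(dq)+b^\ell(u_n([q]))dq\big).
\]
The map $p\mapsto\Gamma_p$ is continuous in $L^2(D_T)$. Hence $\sup_p\|\Pi_n\Gamma_p-\Gamma_p\|_{L^2}\to0$ and $u^\ell$ is continuous in mean square. As the coefficients are bounded and Lipschitz, $h_n(t)=\sup_xE(|u_n(t,x)-u^\ell(t,x)|^2)$ satisfies
\[
h_n(t)\le o(1)+C\int_0^t\|\Gamma(t-s)\|_{L^2}^2\sup_{s'\le s}h_n(s')\,ds .
\]
Gronwall's lemma gives $h_n\to0$.

It remains to check tightness in $C(D_T)$. The drift terms are bounded and equicontinuous. For convex $\varphi$, the function $c\mapsto E(\varphi(c\xi_j))$ is even and non-decreasing in $|c|$. Replacing $\sigma_N,\sigma_{N-1},\dots,\sigma_1$ in turn by $\sup_\R|\sigma|$, we obtain
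\[
E\Big(\Big\|\sum_j\sigma_j\xi_j\,\Gamma\star e_j\Big\|_*\Big)
\le CE(\|\Gamma\star\underline\xi\|_*)\le CE(\|Z\|_*).
\]
Thus $u^\ell$ has a continuous version and $u_n\to u^\ell$ in law in $C(D_T)$. \qed

\medskip
Next we estimate the imaginary part of the drift. Let $\Lambda=r_1^2a^{-4}+5a^{-3}$ and choose $M_0$ with $P(\sqrt\Lambda\|Z\|_\infty<M_0)\ge1/2$. For $x\in\R^N$, let ${\sf d}(x)$ be the distance in $L^2(D_T)$ from $\underline x$ to the set $\{k:\|\Gamma\star k\|_\infty\le M_0\}$. This function is convex and $1$-Lipschitz. By (\ref{anderson}), ${\sf d}(\sqrt\Lambda\xi)$ vanishes with probability at least $1/2$. Gaussian concentration gives $P({\sf d}(\sqrt\Lambda\xi)>y)\le e^{-y^2/(2\Lambda)}$, and so
\begin{equation}
E\Big(\exp\frac{{\sf d}(\sqrt\Lambda\xi)^2}{4\Lambda}\Big)\le2 .
\label{conc}
\end{equation}

\begin{lemma}
\label{drift}
Given $M,\varepsilon>0$, there is a constant $C$, independent of $\ell$, with the following property. If $n\ge n_0(\ell,M,\varepsilon)$, $\|w\|_\infty\le M$ and $\|\im X^z\|_\infty<\rho\le r_1$, then
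\[
\sum_j(\im m_j)^2\le\rho^2\big(C+\varepsilon\,{\sf d}(x)^2\big),\qquad x=\re(z-m).
\]
Under Hypothesis C the constant does not depend on $M$.
\end{lemma}

\noindent{\it Proof.} The sum equals $\|\im\underline m\|_{L^2}^2$, and $\underline m(q)=b^\ell(X^z([q]))$. Under C it suffices to note that $b'$ is bounded on $S_{r_1}$.

Assume C$'$, and let $-c_*z^\nu$ be the leading term of $b_1$. Take $h\in L^2(D_T)$ with $\|h\|_{L^2}={\sf d}(x)$ and $\|\Gamma\star(\underline x-h)\|_\infty\le M_0$. Put
\[
Y=\Gamma\star(\re\underline m+h),\qquad\tau=\tau_\ell(Y).
\]
Then $|X^z-Y|\le M+M_0+r$. Since $|\tau_\ell'|\le2$ and $b^\ell$ is real on $\R$, we have, uniformly in $\ell$,
\[
|\re b^\ell(X^z)+c_*\tau^\nu|+\rho^{-1}|\im b^\ell(X^z)|\le C(1+\tau^{\nu-1}).
\]
We use this at the point $[q]$. Observe that $|Y(q)-Y([q])|\le\|\Gamma_q-\Gamma_{[q]}\|_{L^2}(C_\ell+{\sf d}(x))$, and that the powers of $\tau_\ell$ are Lipschitz. Hence $\mathcal R=\re\underline m+c_*\tau^\nu$ satisfies
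\[
|\mathcal R|+\rho^{-1}|\im\underline m|\le C(1+\tau^{\nu-1})+\delta_n(1+{\sf d}(x)),
\]
where $\delta_n\to0$ for fixed $\ell$ and $M$. Consequently, for any $\delta>0$ and $n$ large,
\begin{equation}
\|\mathcal R\|_{L^2}+\rho^{-1}\|\im\underline m\|_{L^2}
\le C_\delta+\delta\|\tau^\nu\|_{L^2}+\delta\,{\sf d}(x).
\label{rem}
\end{equation}
Now $\partial_tY-\partial_x^2Y+c_*\tau^\nu=\mathcal R+h$ with $Y(0)=0$, and each term belongs to $L^2(D_T)$. Multiply by $\tau^\nu$ and integrate over $D_T$. Since $\tau_\ell^\nu$ is odd and increasing, the first two terms give non-negative contributions. Therefore $c_*\|\tau^\nu\|_{L^2}\le\|\mathcal R\|_{L^2}+{\sf d}(x)$. By (\ref{rem}) with $\delta=c_*/2$, we get $\|\tau^\nu\|_{L^2}\le C+(1+2/c_*){\sf d}(x)$. Inserting this in (\ref{rem}), with $\delta$ small, finishes the proof. \qed

\medskip
We collect these estimates in the form needed later. Let
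\[
K_\theta=\{\xi\in\R^N:\|\Gamma\star\underline\xi\|_*<\theta\}.
\]

\begin{proposition}
\label{unif}
Given $M,\theta>0$, there is a constant $C$, independent of $\ell$, such that the following holds for $n\ge n_0(\ell,M)$. Let $\|w\|_\infty\le M$, $\|\im w\|_\infty<r_1$, $0<\rho\le r_1$ and $0<\alpha_j\le1$. Let $k_j$ be affine functions of $\xi_1,\dots,\xi_{j-1}$, and set
\[
v_j=a^{-2}\rho\,\alpha_j\xi_j+k_j,\qquad V=\im w+\Gamma\star\underline v .
\]
Suppose that, for all $\xi\in K_\theta$,
\[
\|V\|_\infty<\rho,\qquad|V(p_j)|\le\rho\alpha_j,\qquad\sum_jk_j^2\le A,\qquad
\sup_{\im X=V}|\Phi(X)|\le B .
\]
Then $|\mathcal I_n(w)|\le Be^{C(A+\rho^2)}$. Under Hypothesis C the constant does not depend on $M$.
\end{proposition}

\noindent{\it Proof.} We apply Proposition \ref{tensor} to $\phi/B$ and $K_\theta$, with $\eta=a^{-2}\rho$ and $\eta_j=\eta\alpha_j$. By (\ref{a}), $|\im s_j|\le a\eta_j$. By Lemma \ref{drift} we may take
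\[
\log R(x)=\frac4a\big(A+C\rho^2+\varepsilon\rho^2{\sf d}(x)^2\big),\qquad
\varepsilon=\frac a{16\Lambda r_1^2}.
\]
This function is convex. Jensen's inequality and (\ref{conc}) give $E(R(\sqrt\Lambda\xi))\le e^{C(A+\rho^2)}2^{\rho^2/r_1^2}$. Finally, $\kappa=2a^{-5}\rho^2$, so $P(\xi\in K_\theta)^{-\kappa}\le e^{C\rho^2}$ by (\ref{ball}) and (\ref{anderson}). \qed

\section{Analyticity of the density}
\label{secdens}

\noindent{\bf Space-time white noise}

\begin{theorem}
\label{strip}
Assume Hypothesis B, together with C or C$'$. For any distinct points $q_1,\dots,q_J$ of $(0,\infty)\times\T^d$, the vector $(u(q_1),\dots,u(q_J))$ has a density which extends holomorphically to $(S_r)^J$.
\end{theorem}

\noindent{\it Proof.} Choose $T$ so that $D_T$ contains the points. Let $r_1<r$, $0<\varepsilon<r_1/4$, $\lambda\in\R^J$ and $\Phi(X)=\exp(i\sum_l\lambda_lX(q_l))$. Take a test function $\psi=\Gamma\star k$ with
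\[
\|\psi\|_\infty\le r_1-2\varepsilon,\qquad\lambda_l\psi(q_l)=(r_1-2\varepsilon)|\lambda_l|\quad\mbox{for all }l.
\]
It need only depend on the signs of the $\lambda_l$, so finitely many such functions suffice.

We apply Proposition \ref{unif} with $\rho=r_1$, $\alpha_j=1$, $k_j=\langle k,e_j\rangle$ and $\theta=\varepsilon a^2/r_1$. For large $n$ we have $\|\Gamma\star\Pi_nk-\psi\|_\infty<\varepsilon$, and hence $\|V-\psi\|_\infty<2\varepsilon$ on $K_\theta$. So we may take $A=\|k\|_{L^2}^2$ and $B=\exp(-(r_1-4\varepsilon)\sum_l|\lambda_l|)$. Letting $n\to\infty$ and then $\ell\to\infty$, we obtain
\[
\Big|E\Big(\exp\Big(i\sum_l\lambda_lu(q_l)\Big)\Big)\Big|\le C\exp\Big(-(r_1-4\varepsilon)\sum_l|\lambda_l|\Big),
\]
with $C$ independent of $\lambda$. Since $r_1-4\varepsilon$ is arbitrarily close to $r$, Fourier inversion gives the result. \qed

\bigskip
\noindent{\bf Spatially correlated noise}

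\medskip
Under Hypothesis A the sample paths need not be locally bounded, so no small ball estimate is available. We use instead a complex shift of the noise on a short time interval, whose length depends on the frequency.

\begin{theorem}
\label{corr}
Assume Hypotheses A and C. There is $c>0$, depending only on $\sigma$ and $b$, such that for every $t>0$ and $x\in\R^d$,
\[
\sup_{\lambda\in\R}e^{c|\lambda|}\big|E\big(e^{i\lambda u(t,x)}\big)\big|<\infty .
\]
In particular, $u(t,x)$ has a density which extends holomorphically to $S_c$.
\end{theorem}

\noindent{\it Proof.} We may assume that $\sigma\ge c_0>0$ on $\R$ and that $\lambda$ is large and positive. Choose $\delta\le t$ with $g(\delta)=1/\lambda$. Then $\delta\to0$ as $\lambda\to\infty$.

\smallskip
{\it Step 1. Notation.} For $s\in[t-\delta,t]$ and $y\in\R^d$, let $\Gamma_{s,y}$ be the measure $\Gamma(s-s',y-dy')ds'$ restricted to $s'\in[t-\delta,s]$. Since $f$ and $\Gamma$ are non-negative, mollification as in Lemma 3.2 of \cite{NQ} shows that
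\begin{equation}
\|K\Gamma_{s,y}\|^2_{\mathcal H_t\otimes\mathcal A}\le\lambda^{-1}\sup\|K\|_{\mathcal A}^2
\label{qv}
\end{equation}
for bounded Borel $K$ with values in a separable Hilbert space $\mathcal A$. It also shows that the functional $K\mapsto\lambda\langle K\Gamma_{s,y},\Gamma_{t,x}\rangle_{\mathcal H_t}$, defined for scalar $K$, is positive. If $K_n\to0$ boundedly, then $K_n\Gamma_{s,y}\to0$ weakly, because the norms are bounded and the Fourier transforms converge pointwise. So this functional is integration against a non-negative measure $\beta_{s,y}$. By the Cauchy--Schwarz inequality its mass is at most one, and $\beta_{t,x}$ has mass one.

Let $\mathcal A$ now be the Hilbert space of power series $h(\zeta)=\sum_{j\ge0}h_j\zeta^j$ with real coefficients and $\|h\|^2=\sum_j(1+j)^2h_j^2<\infty$. We have
\[
\sup_{|\zeta|\le1}|h(\zeta)|\le2\|h\|,\qquad\|hh'\|\le4\|h\|\|h'\|,\qquad\|\zeta\|=2 .
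\]
By Cauchy's estimates there are $\rho_0>0$ and $B\ge c_0$ such that, for every real $z$, the maps $h\mapsto\sigma(z+h)$ and $h\mapsto b(z+h)$ are bounded by $B$ and $B$-Lipschitz on $\{\|h\|\le\rho_0\}$. Let $\varepsilon>0$ be small, in terms of $B$, $c_0$ and $\rho_0$ only. Set $\rho=16B\varepsilon$, and let $\Pi$ be the projection of $\mathcal A$ on the ball of radius $\rho$.

\smallskip
{\it Step 2. A holomorphic perturbation.} On $[t-\delta,t]\times\R^d$ consider the $\mathcal A$-valued equation
\begin{equation}
v(s,y)=M(s,y)+N(s,y)+\varepsilon\zeta\int\sigma(u+\Pi v)\,d\beta_{s,y},
\label{v}
\end{equation}
where
\[
M(s,y)=\int\Gamma_{s,y}\,[\sigma(u+\Pi v)-\sigma(u)]\,dW,\qquad
N(s,y)=\int[b(u+\Pi v)-b(u)]\,d\Gamma_{s,y}.
\]
We use the Hilbert-valued integral of \cite{NQ}, Section 3, and its second moment bound. In the norm $\sup_{s,y}E(\|v(s,y)\|^2)^{1/2}$, the right-hand side of (\ref{v}) is Lipschitz with constant $C(\lambda^{-1/2}+\delta)+8B\varepsilon\le1/2$. Hence Picard iteration gives a predictable solution.

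By (\ref{qv}), $M(s,y)$ is the terminal value of a continuous martingale whose scalar quadratic variation is at most $B^2\rho^2/\lambda$. For such a martingale It\^o's formula shows that $\cosh(\theta\|M\|)e^{-\theta^2\langle M\rangle/2}$ is a supermartingale (compare \cite{Pi}). Therefore $P(\|M(s,y)\|>h)\le2\exp(-\lambda h^2/(2B^2\rho^2))$ for $h>0$. In particular,
\[
P(\Omega_{s,y}^c)\le2e^{-c_1\lambda},\qquad\Omega_{s,y}:=\{\|M(s,y)\|\le\varepsilon c_0/32\},
\]
where $c_1>0$ depends on $B$ and $c_0$ but not on $\varepsilon$. For large $\lambda$ we also have $\|N\|\le\varepsilon c_0/32$, and the last term of (\ref{v}) has norm at most $\rho/2$. Thus $\|v(s,y)\|\le\rho$ on $\Omega_{s,y}$, and always $\|v-\Pi v\|\le\|M\|$. It follows that
\begin{equation}
\sup_{s,y}E\big(\|v(s,y)-\Pi v(s,y)\|^2\big)^{1/2}\le Ce^{-c_1\lambda/4}.
\label{trunc}
\end{equation}

{\it Step 3. Real shifts.} For $|\zeta|\le1$ define
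\begin{align*}
\mathcal E(\zeta)&=\exp\big(-\varepsilon\zeta\lambda W(\Gamma_{t,x})-\varepsilon^2\zeta^2\lambda/2\big),\\
\Psi(\zeta)&=E\Big({\bf 1}_{\Omega_{t,x}}\exp\big(i\lambda[u(t,x)+v(t,x)(\zeta)]\big)\mathcal E(\zeta)\Big).
\end{align*}
The function $\Psi$ is holomorphic in the unit disc and continuous on its closure. Since $E(|\mathcal E(\zeta)|)=\exp(\varepsilon^2\lambda(\im\zeta)^2/2)$,
\begin{equation}
|\Psi(\zeta)|\le\exp\big((32B\varepsilon+\varepsilon^2/2)\lambda\big).
\label{disc}
\end{equation}
For real $\zeta$, let $u^\zeta$ be the solution driven by the noise translated by $\varepsilon\zeta\lambda\Gamma_{t,x}\in\mathcal H_t$. By the Cameron--Martin theorem,
\[
E\big(e^{i\lambda u^\zeta(t,x)}\mathcal E(\zeta)\big)=E\big(e^{i\lambda u(t,x)}\big)=:\chi(\lambda).
\]
The difference $u^\zeta-u$ vanishes up to time $t-\delta$. Afterwards it satisfies the scalar version of (\ref{v}), without $\Pi$. The Lipschitz estimate of Step 2 and (\ref{trunc}) then give $\|u^\zeta(t,x)-u(t,x)-v(t,x)(\zeta)\|_{L^2(\Omega)}\le Ce^{-c_1\lambda/4}$. By the Cauchy--Schwarz inequality,
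\begin{equation}
|\Psi(\zeta)-\chi(\lambda)|\le C\lambda\exp\big(-(c_1/4-\varepsilon^2/2)\lambda\big),\qquad\zeta\in[-1,1].
\label{diam}
\end{equation}

{\it Step 4. An imaginary shift.} Let $\omega>0$ be the harmonic measure of $[-1,1]$ in the upper half-disc, seen from $i/2$. The function $\log|\Psi-\chi(\lambda)|$ is subharmonic. So (\ref{disc}) and (\ref{diam}) give, for $\varepsilon$ small,
\[
|\Psi(i/2)-\chi(\lambda)|\le Ce^{-\omega c_1\lambda/8}.
\]
On the other hand, $\re\sigma(u+\Pi v(i/2))\ge c_0-2B\rho\ge c_0/2$. As $\beta_{t,x}$ is a probability measure, Equation (\ref{v}) shows that $\im v(t,x)(i/2)\ge\varepsilon c_0/4-\varepsilon c_0/8$ on $\Omega_{t,x}$. Hence
\[
|\Psi(i/2)|\le\exp\big(-\varepsilon(c_0-\varepsilon)\lambda/8\big).
\]
The last two estimates prove the theorem. \qed

\begin{remark}
For bounded analytic coefficients, Theorem \ref{corr} strengthens the conclusion of Theorem 6.2 in \cite{NQ} and dispenses with its assumption $g(\tau)\ge C\tau^\gamma$. Theorem \ref{strip} should be compared with the $\mathcal C^\infty$ results for equal times in \cite{BP,CHN}.
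\end{remark}

\section{Analyticity of the transition probabilities}
\label{sectrans}

We return to Hypothesis B, and suppose that convolution with $\Gamma(t)$ defines a strongly continuous semigroup on $\mathbb E=C(\T^d)$. This is the case for $L=\partial_t+(-\Delta)^{\gamma/2}$, $\gamma>d$. With $w(t)=\Gamma(t)*u_0$, Equation (\ref{mild}) defines a Markov process in $\mathbb E$. We denote its transition probabilities by $P_t(u_0,\cdot)$.

The norm $|h|=\sup_{0\le s\le1}\|\Gamma(s)*h\|_\infty$ is equivalent to the uniform norm, and for the heat operator the two are equal. Consider the tube
\[
\mathbb E_r=\{u_0\in C(\T^d;\mathbb C):|\im u_0|<r\}.
\]
The following is our main theorem.

\begin{theorem}
\label{main}
In this setting, assume Hypothesis C or C$'$. For each $t>0$, the map $u_0\mapsto P_t(u_0,\cdot)$ extends to a holomorphic map from $\mathbb E_r$ into the Banach space of complex measures on $\mathbb E$, endowed with the total variation norm.

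Moreover, for $r_0<r$ and $M>0$ there is a constant $C$ such that
\begin{equation}
|P_tF(u_0)|\le\exp\Big(\frac{C|\im u_0|^2}{t\wedge1}\Big)\|F\|_\infty
\label{mainb}
\end{equation}
for all $t>0$, all bounded Borel $F:\mathbb E\to\R$ and all $u_0\in\mathbb E_{r_0}$ with $\|u_0\|_\infty\le M$. Under Hypothesis C the constant does not depend on $M$.
\end{theorem}

\noindent{\it Proof.} By the semigroup property we may assume that $t\le1$. We use Section \ref{secapp} with $T=1$, $r_1\in(r_0,r)$ and $\theta=a^2(1-r_0/r_1)/2$.

In the first two steps, $F$ is a real trigonometric polynomial in finitely many point evaluations, with arbitrary real frequencies. We take $\Phi(X)=F(X(t,\cdot))$ and $w(s)=\Gamma(s)*u_0$.

\smallskip
{\it Step 1. Existence of the extension.} For $u_0\in\mathbb E_{r_0}$, apply Proposition \ref{unif} with $\rho=r_1$, $\alpha_j=1$ and $k_j=0$. On $K_\theta$ we have $\|V\|_\infty\le(r_0+r_1)/2<r_1$. So the holomorphic functions $u_0\mapsto\mathcal I_n(w)$ are uniformly bounded on bounded subsets of $\mathbb E_{r_0}$, and for large $n$ the bound does not depend on $\ell$. By Lemmas \ref{conv} and \ref{vitali}, the limit $\lim_\ell\lim_n\mathcal I_n(w)$ exists on $\mathbb E_{r_0}$ and is a holomorphic extension of $P_tF$.

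\smallskip
{\it Step 2. Driving the imaginary part to zero.} Fix $u_0\in\mathbb E_{r_0}$ with $\rho_0=|\im u_0|>0$, and let $\rho=\rho_0r_1/r_0$. For $\xi\in K_\theta$ set
\[
\widetilde V=\im w+a^{-2}\rho\,\Gamma\star\underline\xi .
\]
Then $\|\widetilde V\|_\infty\le(\rho_0+\rho)/2<\rho$. Moreover, $\widetilde V$ belongs to a compact subset of $C(D_1)$ which depends on neither $n$ nor $\xi$.

Given $\delta\in(0,1)$, let $\alpha(s)=\max(1-s/t,\delta)$, with right derivative $\alpha'$. If $t_j$ is the time coordinate of $p_j$, we choose
\[
\alpha_j=\alpha(t_j),\qquad k_j=|Q|^{1/2}\alpha'(t_j)\widetilde V(p_j).
\]
Each $k_j$ is an affine function of $\xi_1,\dots,\xi_{j-1}$. For $n\ge1/t$,
\[
\sum_jk_j^2\le\rho^2t^{-2}(t+1/n)\le2\rho^2/t .
\]
We claim that the function $V$ of Proposition \ref{unif} satisfies
\begin{equation}
\lim_{n\to\infty}\sup_{\xi\in K_\theta}\|V-\alpha\widetilde V\|_\infty=0 .
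\label{damp}
\end{equation}
Indeed, for $s_0\le s$ the semigroup property gives
\[
a^{-2}\rho\,\Gamma\star({\bf 1}_{[s_0,1]}\underline\xi)(s)=\widetilde V(s)-\Gamma(s-s_0)*\widetilde V(s_0).
\]
The step function $\alpha(\lfloor ns\rfloor/n)$ starts at $1$ and has jumps $\Delta_l=\alpha(l/n)-\alpha((l-1)/n)$. Summing over these jumps, we find
\[
V(s)=\alpha\Big(\frac{\lfloor ns\rfloor}n\Big)\widetilde V(s)
-\sum_{1\le l\le ns}\Delta_l\,\Gamma\Big(s-\frac ln\Big)*\widetilde V\Big(\frac ln\Big)
+\Gamma\star\underline k(s).
\]
By compactness, $\underline k-\alpha'\widetilde V\to0$ in $L^2(D_1)$, uniformly in $\xi$. By compactness and strong continuity, the functions $s'\mapsto\Gamma(s-s')*\widetilde V(s')$ are equicontinuous. Hence both the sum and the last term differ from
\[
\int_0^s\alpha'(s')\,\Gamma(s-s')*\widetilde V(s')\,ds'
\]
by a quantity which tends to zero uniformly. This proves (\ref{damp}).

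Since $\alpha\ge\delta$, it follows that, for large $n$, $|V(s,y)|<\rho\alpha(s)$ on $D_1$ for all $\xi\in K_\theta$. In particular $\|V(t,\cdot)\|_\infty\le\rho\delta$. Proposition \ref{unif} and Step 1 yield
\[
|P_tF(u_0)|\le e^{C\rho^2/t}\sup\{|F(h)|:\|\im h\|_\infty\le\rho\delta\},
\]
where $C$ is independent of $\delta$, $t$ and $F$. As $\delta\to0$ the supremum tends to $\sup_{\mathbb E}|F|$. This proves (\ref{mainb}) for trigonometric polynomials.

\smallskip
{\it Step 3. Measurable functions.} Consider the class of Borel functions $F:\mathbb E\to[-1,1]$ for which $P_tF$ extends holomorphically to $\mathbb E_r$ and is bounded by the exponential in (\ref{mainb}), for all $r_0$ and $M$. By dominated convergence and Lemma \ref{vitali}, this class is closed under pointwise limits. It contains the trigonometric polynomials with values in $[-1,1]$. The trigonometric polynomials form an algebra which contains the constants and generates the Borel $\sigma$-field of $\mathbb E$. By the functional monotone class theorem, the class contains all Borel functions with values in $[-1,1]$. This gives (\ref{mainb}).

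For fixed $u_0\in\mathbb E_r$, Lemma \ref{vitali} shows that $F\mapsto P_tF(u_0)$ is linear and continuous under bounded pointwise convergence. So it is integration against a complex measure $P_t(u_0,\cdot)$, whose total variation is locally bounded in $u_0$ by (\ref{mainb}). A locally bounded Banach space valued map is holomorphic as soon as its compositions with a norming family of functionals are. This completes the proof. \qed

\begin{corollary}
Under the assumptions of Theorem \ref{main}, $P_tF$ is real-analytic on $\mathbb E$ for every bounded Borel $F$. For $u_0\in\mathbb E$ with $\|u_0\|_\infty\le M$, $0<t\le1$ and $j\ge1$, its Fr\'echet derivatives satisfy
\[
\|D^jP_tF(u_0)\|\le C^j\big(j!+t^{-j/2}\sqrt{j!}\,\big)\|F\|_\infty .
\]
If $P_tF$ is constant on a non-empty open subset of $\mathbb E$, then it is constant on $\mathbb E$.
\end{corollary}

\noindent{\it Proof.} For real $h$ with $|h|=1$, apply Cauchy's inequality to $\zeta\mapsto P_tF(u_0+\zeta h)$ on the disc of radius $\min(r/2,\sqrt{jt})$, and use (\ref{mainb}). Polarisation costs a further factor $j^j/j!\le e^j$. The last assertion is the identity theorem along lines. \qed

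\begin{remark}
The form of (\ref{mainb}) is optimal. For the heat equation on the circle of length one, with $\sigma=1$, $b=0$ and $\im u_0$ equal to a constant $v$, the total variation of $P_t(u_0,\cdot)$ is $e^{v^2/(2t)}$.

Nor can the width $r$ be increased in general. Take $d=0$, $\Gamma=1$ and $\sigma=1$, and let $G=\int_1^2P_tF\,dt$ with $F=\arctan$. Then $P_2F-P_1F=\frac12G''+bG'$ and $G'\not\equiv0$. If the theorem held for a larger width, $b$ would extend meromorphically beyond $S_r$, which need not be the case.
\end{remark}

\end{document}
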